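\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}

\def\Dscr{\mathcal{D}}
\def\Iscr{\mathcal{I}}
\def\Nscr{\mathcal{N}}
\def\Oscr{\mathcal{O}}
\def\Uscr{\mathcal{U}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\Id{\mathbb{I}}
\def\eps{\varepsilon}
\newcommand{\inter}[1]{\langle#1\rangle}
\newcommand{\avg}[1]{\langle#1\rangle_{q_1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{On the continuation of degenerate periodic orbits:\\
a short proof for full dimensional resonant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
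We give a short, self-contained proof of the theorem of Penati,
Sansottera and Danesi on the continuation of degenerate periodic orbits
from a completely resonant maximal torus. Their normal form is obtained
as a finite composition of flows, with no recursive estimates. A symmetry
of the linearized period map and a trace identity then turn the assumed
bound on its eigenvalues into a bound on its inverse, a step that the
original proof takes for granted. The eigenvalues depend on the order of
the unknowns, and two orders occur in the original paper. We prove the
theorem for the order written in the definition of the Jacobian, and show
by an example that it is false for the other one.
\end{abstract}


\section{Introduction}
\label{sec:intro}

Let
\begin{equation}
H(I,\varphi,\eps)=H_0(I)+\eps H_1(I,\varphi)+\eps^2H_2(I,\varphi)+\ldots
\label{frm:H}
\end{equation}
be an analytic Hamiltonian in action-angle variables, with $n$ degrees of
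freedom, and let $I=I^*$ be an unperturbed torus filled with periodic
orbits. The problem is to decide which of these orbits persist for small
$\eps>0$.

Poincar\'e \cite{Poi} showed that, under a twist condition, each
non-degenerate critical point of the average of $H_1$ gives an orbit that
persists. At a degenerate critical point the answer depends on higher
orders in $\eps$. These have been studied by perturbation series
\cite{MelS06,CorG08} and, for general periodic differential systems, by
averaging combined with Lyapunov--Schmidt reduction \cite{CanLN17}.
Penati, Sansottera and Danesi \cite{PSD} gave a criterion of arbitrary
order $r$ for \eqref{frm:H}. A normal form provides an approximate
periodic orbit, and a true one lies nearby if the eigenvalues of the
linearized period map have modulus at least $\eps^\alpha$, with
$2\alpha<r$. The same scheme was later extended to lower dimensional tori
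\cite{SanDPP20} and applied to lattices \cite{DanSPP21}.

The proof in \cite{PSD} has two parts. The longer one controls the Lie
series of the normal form term by term, by means of weighted Fourier
norms, a double sequence majorized through Catalan numbers, and tables of
exponents. We need none of this: for fixed $r$ one composes $2r$
holomorphic flows for short times, and the result is automatically
holomorphic in $\eps$.

The second part applies the Newton--Kantorovich method, which requires a
bound on the inverse of a Jacobian matrix $M$. In \cite[Section~3]{PSD}
this bound is identified with the hypothesis on the eigenvalues. As $M$ is
not a normal matrix, an argument is needed. We observe that the dominant
diagonal block of $M^{-1}$ is symmetric, so that its norm can be read off
from $\tr M^{-2}$.

\begin{remark}
The normal form and its homological equations are those of \cite{PSD},
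which adapt Kolmogorov's scheme (see \cite{BenGGS84}). The final
contraction argument is the classical one, also used in \cite{PSD}, and the
qualitative treatment of finitely many averaging steps is standard (see
\cite{ArnKN06}). The symmetry in Lemma~\ref{lem:sym} is a linearized form
of the argument of Birkhoff and Lewis \cite{BirL34} (see also
\cite{BerK87}); Hill's formula \cite{BolT10} is a related link between a
monodromy matrix and a symmetric operator. What we add is the use of this
symmetry in Lemma~\ref{lem:inv}, and the example of
Section~\ref{sec:example}.
\end{remark}

\subsection{Setting and statement of the main results}
\label{sbs:results}

As in \cite{PSD}, we translate $I^*$ to the origin and pass, by a
unimodular linear change, to resonant variables $\hat p=(p_1,p)$,
$\hat q=(q_1,q)$. Here $q_1$ is the angle along the unperturbed orbits and
$q\in\TT^{n-1}$ labels them. Up to a constant, the Hamiltonian becomes
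$$
H^{(0)}=h(\hat p)+\Oscr(\eps)\ ,\qquad
h(\hat p)=\omega p_1+\tfrac12\inter{C\hat p,\hat p}+\Oscr(\norm{\hat p}^3)\ ,
\qquad\omega\neq0\ .
$$
Fix $\rho,\sigma>0$, and let $\Dscr_\kappa$ be the complex domain
$|\hat p_j|<\kappa\rho$, $|\mathrm{Im}\,\hat q_j|<\kappa\sigma$,
$j=1,\ldots,n$, with angles taken modulo $2\pi$. We assume throughout
that\footnote{Condition (a) is the twist condition of \cite{PSD}. The other
hypothesis made there bounds the term of degree $l$ in $\hat p$ and order
$s$ in $\eps$ by $E4^{-l}\eps^s$, in a norm that dominates the supremum on
$\Dscr_1$. It implies (b) with $\eps_0=1$.}
\begin{enumerate}[label=(\alph*)]
\item the symmetric matrix $C$ is invertible;
\item $H^{(0)}$ is holomorphic on $\Dscr_1\times\{|\eps|<\eps_0\}$ for some
  $\eps_0>0$, and real for real arguments.
\end{enumerate}
Any analytic perturbation of $h$ can be written as
\begin{equation}
K=h(\hat p)+\sum_{s\geq1}\eps^s
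\Bigl(a_s(\hat q)+\inter{b_s(\hat q),\hat p}+\Oscr(\norm{\hat p}^2)\Bigr)\ .
\label{frm:K}
\end{equation}
Given $q^*\in\TT^{n-1}$, we say that $K$ is in \emph{normal form up to
order $r$} if, for $1\leq s\leq r$, the functions $a_s$ and $b_s$ do not
depend on $q_1$ and $b_s(q^*)=0$. The first result is
\cite[Proposition~1.1]{PSD}.

\begin{proposition}
\label{pro:nf}
For every $r\geq1$ there is $\eps_r^*>0$ such that, for $|\eps|<\eps_r^*$
and $q^*\in\TT^{n-1}$, an analytic canonical transformation
$\Phi^{(r)}=\mathrm{id}+\Oscr(\eps)$ with
\begin{equation}
\Dscr_{1/4}\subset\Phi^{(r)}(\Dscr_{1/2})\subset\Dscr_{3/4}
\label{frm:domains}
\end{equation}
puts $H^{(r)}=H^{(0)}\circ\Phi^{(r)}$ in normal form up to order $r$. The
function $H^{(r)}$ is real for real arguments, and it is holomorphic and
bounded on $\Dscr_{3/4}\times\{|\eps|<\eps_r^*\}$, uniformly in $q^*$.
\end{proposition}

The coefficients of $H^{(r)}$ depend on the parameter $q^*$. In the
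notation of \cite{PSD}, $\eps^sa_s=f_0^{(r,s)}$ and
$\eps^s\inter{b_s,\hat p}=f_2^{(r,s)}$. The candidates for continuation are
the solutions $q^*=q^*(\eps)$ of
\begin{equation}
\sum_{s=1}^r\eps^s\,\nabla_qa_s(q;q^*)\big|_{q=q^*}=0\ .
\label{frm:qstar}
\end{equation}
Fix such a $q^*$ and an initial phase $q_1(0)$, lift the angles to $\RR^n$,
and put $T=2\pi/|\omega|$ and $e_1=(1,0,\ldots,0)$. The remaining initial
data $x=(\hat p(0),q(0))$ range in
$\Uscr=(-\rho/4,\rho/4)^n\times\RR^{n-1}$, and the flow of $H^{(r)}$
defines the period map
\begin{equation}
\Upsilon(x)=\begin{pmatrix}F(x)\\ G(x)\end{pmatrix}
=\begin{pmatrix}\hat q(T)-\hat q(0)-\omega Te_1\\
\eps^{-1}\bigl(p(T)-p(0)\bigr)\end{pmatrix}\in\RR^n\times\RR^{n-1}\ .
\label{frm:Ups}
\end{equation}
Its Jacobian matrix at the point $x^*=(0,q^*)$ is
\begin{equation}
M=M(\eps)=D_{\hat p(0),\,q(0)}\Upsilon(x^*)\ .
\label{frm:M}
\end{equation}
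The main result is \cite[Theorem~1.1]{PSD}.

\begin{theorem}
\label{teo:main}
Let $r\geq1$ and $0\leq2\alpha<r$. There are positive constants $C_0$,
$c_0$ and $\eps^*$ with the following property. Suppose that
$0<\eps<\eps^*$, that $q^*$ solves \eqref{frm:qstar}, and that
\begin{equation}
|\lambda|\geq\eps^\alpha\qquad
\hbox{for every eigenvalue $\lambda\in\CC$ of $M(\eps)$}\ .
\label{frm:spec}
\end{equation}
Then exactly one point $x_{\rm p.o.}\in\Uscr$ satisfies
\begin{equation}
\Upsilon(x_{\rm p.o.})=0\ ,\qquad
\norm{x_{\rm p.o.}-x^*}\leq C_0\eps^{r-\alpha}\ .
\label{frm:concl}
\end{equation}
It is the only zero of $\Upsilon$ within distance $c_0\eps^\alpha$ of
$x^*$, and its orbit is $T$-periodic.
\end{theorem}

The statement in \cite{PSD} also lists the bound
$\Upsilon(x^*)=\Oscr(\eps^r)$, which holds automatically by
Lemma~\ref{lem:map}.\footnote{It also formally allows $\eps=0$, where this
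bound says that $x^*$ is itself the required zero, and $\alpha<0$, where
\eqref{frm:spec} cannot hold for small $\eps$ because $M$ is bounded.}

\begin{remark}
\label{rem:order}
In \eqref{frm:M} the derivatives with respect to the actions come first,
as written in the definition of $M(\eps)$ to which
\cite[Theorem~1.1]{PSD} refers. However, \cite{PSD} lists the arguments of
$\Upsilon$ with the angles first, and its Sections~3 and~4 compute with the
matrix $\widetilde M=D_{q(0),\,\hat p(0)}\Upsilon(x^*)$. The two matrices
have different spectra. In Section~\ref{sec:example} we show that the
theorem is false with $\widetilde M$ in place of $M$, and we give the
statements that do hold for $\widetilde M$.
\end{remark}

Section~\ref{sec:nf} proves Proposition~\ref{pro:nf}, and
Section~\ref{sec:proof} proves Theorem~\ref{teo:main}. Neither depends on
Section~\ref{sec:example}. We use the Euclidean norm for vectors and the
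norm $\norm{A}^2=\tr(A^\top A)$ for real matrices. Constants, including
those implied by $\Oscr(\cdot)$, may depend on $H^{(0)}$, $\rho$, $\sigma$,
$r$ and $\alpha$, but never on $\eps$, $q^*$ or $q_1(0)$.


\section{The normal form}
\label{sec:nf}

Write $z=(\hat p,\hat q)$. Call a scalar or vector valued function
$f(z,\eps;q^*)$ \emph{regular} if it is real for real arguments and, for
each $\kappa<1$, it is holomorphic and bounded on some set
$\Dscr_\kappa\times\{|\eps|<\eps_\kappa\}$, with $\eps_\kappa>0$ and the
bound independent of $q^*$. Call a map \emph{near-identity} if it has the
form $z\mapsto z+\eps f$ with $f$ regular. By (b), $H^{(0)}$ is regular. We
use three elementary facts.
\begin{enumerate}[label=(\roman*)]
\item Derivatives of a regular function, and its Taylor coefficients in
  $\hat p$ and $\eps$, are regular, by Cauchy's estimates.
\item For $s\geq1$, the flow at time $\pm\eps^s$ of a regular vector field
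  independent of $\eps$ is near-identity, by the local existence theorem
  for holomorphic differential equations.
\item If $\kappa<\kappa'<1$, a near-identity map sends $\Dscr_\kappa$ into
  $\Dscr_{\kappa'}$ for small $\eps$. Hence composition with it preserves
  both regular functions and near-identity maps.
\end{enumerate}

\subsection{The normalization step}

Let $\avg{g}$ denote the average of $g(\hat q)$ over $q_1$, and set
$$
\Iscr g(q_1,q)=\frac1{2\pi\omega}\int_0^{2\pi}(t-\pi)\,g(q_1+t,q)\,dt\ .
$$
Both operations preserve regularity. Moreover $\avg{\Iscr g}=0$, and
integration by parts gives
\begin{equation}
\omega\,\partial_{q_1}\Iscr g=g-\avg{g}\ .
\label{frm:hom}
\end{equation}

Let $K$ be a regular Hamiltonian \eqref{frm:K} in normal form up to order
$s-1$. Define
$$
\zeta=-C^{-1}\avg{b_s}(q^*)\ ,\qquad
u=\zeta-\nabla_{\hat q}\,\Iscr a_s\ ,\qquad
Y=\Iscr(b_s+Cu)\ .
$$
Let $\tau_s(\hat p,\hat q)=(\hat p+\eps^su(\hat q),\hat q)$, which is
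canonical because the form $\inter{u,d\hat q}$ is closed. Let $\psi_s$ be
the flow at time $\eps^s$ of the Hamiltonian $\inter{Y(\hat q),\hat p}$. By
(i)--(iii) both maps are near-identity, and $K'=K\circ\tau_s\circ\psi_s$ is
regular. We have
$$
\tau_s\circ\psi_s(\hat p,\hat q)
=(\hat p,\hat q)+\eps^s\bigl(u-(DY)^\top\hat p,\ Y\bigr)+\Oscr(\eps^{2s})\ .
$$
Since $K=h+\Oscr(\eps)$ and
$\nabla h=\omega e_1+C\hat p+\Oscr(\norm{\hat p}^2)$, Taylor's formula
gives
$$
\begin{aligned}
K'&=K+\eps^s\inter{\nabla h,\,u-(DY)^\top\hat p}+\Oscr(\eps^{s+1})\\
&=K+\eps^s\Bigl(\omega u_1+\inter{Cu-\omega\partial_{q_1}Y,\hat p}
+\Oscr(\norm{\hat p}^2)\Bigr)+\Oscr(\eps^{s+1})\ .
\end{aligned}
$$
The orders below $s$ are thus unchanged. By \eqref{frm:hom} and
$\avg{u}=\zeta$, the new coefficients of order $s$ are
$$
a_s'=\avg{a_s}+\omega\zeta_1\ ,\qquad
b_s'=\avg{b_s+Cu}=\avg{b_s}-\avg{b_s}(q^*)\ .
$$
So $K'$ is in normal form up to order $s$.

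\subsection{Proof of Proposition~\ref{pro:nf}}

Start from $H^{(0)}$, perform the step for $s=1,\ldots,r$, and put
$\Phi^{(r)}=\tau_1\circ\psi_1\circ\cdots\circ\tau_r\circ\psi_r$. Then
$H^{(r)}$ is regular and in normal form up to order $r$. The map
$\Phi^{(r)}$ is near-identity. So is its inverse, obtained by reversing the
order of the factors and the sign of each time $\eps^s$. Applying (iii) to
both maps gives \eqref{frm:domains}. \qed

\begin{remark}
Up to sign conventions, $\tau_s$ and $\psi_s$ are the maps that \cite{PSD}
represents by the Lie series generated by $\chi_0^{(s)}$ and
$\chi_2^{(s)}$. Thus $H^{(r)}$ is the Hamiltonian of that paper, apart from
an additive constant, and $\Upsilon$ is the same period map.
\end{remark}


\section{Proof of Theorem~\ref{teo:main}}
\label{sec:proof}

From now on $\eps>0$ is small, all variables are real, and $q^*$ solves
\eqref{frm:qstar}.

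\begin{lemma}
\label{lem:map}
One has $\Upsilon(x^*)=\Oscr(\eps^r)$, and the first and second
derivatives of $\Upsilon$ are $\Oscr(1)$ on $\Uscr$. With respect to the
splitting $\RR^n\times\RR^{n-1}$,
\begin{equation}
M=\begin{pmatrix}P&\eps A\\ Q&B\end{pmatrix}\ ,\qquad\hbox{where}\quad
P,\ P^{-1},\ A,\ B,\ Q\ \hbox{ are }\ \Oscr(1)\ .
\label{frm:blocks}
\end{equation}
\end{lemma}

\begin{proof}
Write $H^{(r)}=h+\eps R$. By Proposition~\ref{pro:nf} and Cauchy's
estimates, $h$ and $R$ are $\Oscr(1)$ in $\mathcal C^3(\Dscr_{1/2})$. The
actions move with speed $\Oscr(\eps)$, so orbits starting in $\Uscr$ stay
in $\Dscr_{1/2}$ for $0\leq t\leq T$. By Gronwall's lemma their first and
second derivatives with respect to $x$ are $\Oscr(1)$. Along these orbits
$$
F=\int_0^T\bigl(\nabla h-\omega e_1+\eps\nabla_{\hat p}R\bigr)\,dt\ ,\qquad
G=-\int_0^T\nabla_qR\,dt\ ,\qquad
\hat p(t)=\hat p(0)-\eps\int_0^t\nabla_{\hat q}R\,dt'\ .
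$$
The first two formulas bound the derivatives of $\Upsilon$. The first and
the third give $F=T\bigl(\nabla h(\hat p(0))-\omega e_1\bigr)+\Oscr(\eps)$
in $\mathcal C^1(\Uscr)$. Hence $D_{q(0)}F=\Oscr(\eps)$ and
$P=TC+\Oscr(\eps)$, and \eqref{frm:blocks} follows from (a).

Finally, by the normal form conditions and \eqref{frm:qstar}, the curve
$\hat p=0$, $\hat q=(q_1(0)+\omega t,q^*)$ is an orbit of the truncation of
$H^{(r)}$ at order $\eps^r$. The discarded vector field is
$\Oscr(\eps^{r+1})$. By Gronwall's lemma the true orbit of $x^*$ stays
within $\Oscr(\eps^{r+1})$ of this curve up to time $T$, whence
$\Upsilon(x^*)=\Oscr(\eps^r)$.
\end{proof}

Assume now \eqref{frm:spec}. Then $M$ is invertible, and in the same
splitting we write
$$
M^{-1}=\begin{pmatrix}N_1&N_2\\ N_3&S\end{pmatrix}\ .
$$

\begin{lemma}
\label{lem:sym}
The matrix $S$ is symmetric.
\end{lemma}

\begin{proof}
For $v\in\RR^{n-1}$, let $\xi_v\in\RR^{2n}$ be the variation of the initial
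datum with $\delta q_1=0$ and $(\delta\hat p,\delta q)=M^{-1}(0,v)$. Its
angular part is $(0,Sv)$. The corresponding variation of $\Upsilon$ is
$(0,v)$. By \eqref{frm:Ups}, this means that the linearized flow at time
$T$ sends $\xi_v$ to $\xi_v+\eta_v$, where $\eta_v$ has angular part zero
and action part $(c_v,\eps v)$ for some $c_v\in\RR$. The linearized flow
preserves $\Omega=\sum_jd\hat p_j\wedge d\hat q_j$, and
$\Omega(\eta_v,\eta_w)=0$. Therefore, for all $v$ and $w$,
\[
0=\Omega(\eta_v,\xi_w)+\Omega(\xi_v,\eta_w)
=\eps\inter{v,Sw}-\eps\inter{w,Sv}\ .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:inv}
One has $\norm{M^{-1}}=\Oscr(\eps^{-\alpha})$.
\end{lemma}

\begin{proof}
From $MM^{-1}=M^{-1}M=\Id$ and \eqref{frm:blocks} we get
$$
N_2=-\eps P^{-1}AS\ ,\qquad N_3=-SQP^{-1}\ ,\qquad
N_1=P^{-1}(\Id-\eps AN_3)\ .
$$
Thus $N_2=\Oscr(\eps\norm S)$, $N_3=\Oscr(\norm S)$ and
$N_1=\Oscr(1+\eps\norm S)$, and it suffices to bound $S$. By
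Lemma~\ref{lem:sym}, $\tr S^2=\norm S^2$, so
$$
\tr M^{-2}=\tr S^2+2\tr(N_2N_3)+\tr N_1^2
=\bigl(1+\Oscr(\eps)\bigr)\norm S^2+\Oscr(1)\ .
$$
The left-hand side is the sum of $\lambda^{-2}$ over the $2n-1$ eigenvalues
of $M$, counted with algebraic multiplicity. By \eqref{frm:spec} its
modulus is at most $(2n-1)\eps^{-2\alpha}$. Hence
$\norm S=\Oscr(\eps^{-\alpha})$.
\end{proof}

We can now conclude. By Lemmas~\ref{lem:map} and~\ref{lem:inv} there are
positive constants $C_1,C_2,C_3$ such that, for $x\in\Uscr$,
$$
\norm{\Upsilon(x^*)}\leq C_1\eps^r\ ,\qquad
\norm{M^{-1}}\leq C_2\eps^{-\alpha}\ ,\qquad
\norm{D\Upsilon(x)-M}\leq C_3\norm{x-x^*}\ .
$$
Put $C_0=2C_1C_2$ and $c_0=\min\{1/(2C_2C_3),\,\rho/8\}$. Since
$2\alpha<r$, we have $C_0\eps^{r-\alpha}\leq c_0\eps^\alpha$ for small
$\eps$. Let $\delta$ be either of these two numbers. The closed ball
$\norm{x-x^*}\leq\delta$ lies in $\Uscr$, and on it the map
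$\Nscr(x)=x-M^{-1}\Upsilon(x)$ satisfies
$$
\norm{D\Nscr(x)}\leq C_2C_3\eps^{-\alpha}\delta\leq\frac12\ ,\qquad
\norm{\Nscr(x^*)-x^*}\leq C_1C_2\eps^{r-\alpha}\leq\frac\delta2\ .
$$
So $\Nscr$ is a contraction of the ball into itself, and $\Upsilon$ has
exactly one zero there. The two choices of $\delta$ give \eqref{frm:concl}
and the uniqueness in the larger ball.

On the orbit of this zero, every coordinate except possibly $p_1$ returns
to its initial value at time $T$, the angles modulo $2\pi$. On the segment
joining the initial and final points in phase space we have
$\hat p=\Oscr(\eps^{r-\alpha}+\eps)$, so $\partial_{p_1}H^{(r)}$ is close
to $\omega\neq0$. Conservation of energy then forces $p_1(T)=p_1(0)$, and
the orbit is periodic. \qed


\section{On the spectral hypothesis}
\label{sec:example}

A single example shows that the inequality $2\alpha<r$ must be strict, and
that $M$ cannot be replaced by the matrix $\widetilde M$ of
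Remark~\ref{rem:order}.

\subsection{Example: a candidate that cannot be continued}

Take $n=2$, $r=2$, $\omega=2\pi$ (so that $T=1$), and
$$
H^{(0)}=2\pi p_1+\frac{p_1^2+p^2}2
+\frac\eps3\sin^3q+\eps^2\sin^2q+2\eps^3\sin q\ .
$$
This Hamiltonian satisfies (a) and (b), as well as the analytic hypotheses
of \cite{PSD}. It is already in normal form, so $H^{(2)}=H^{(0)}$, and
$q^*=0$ solves \eqref{frm:qstar}. The slow variables obey
$$
\dot q=p\ ,\qquad \dot p=-\eps\cos q\,\bigl[(\sin q+\eps)^2+\eps^2\bigr]\ .
$$
If $|p(0)|,|q(0)|\leq1/2$ and $\eps>0$ is small, then $|q(t)|<\pi/2$ for
$0\leq t\leq1$, and so $G<0$. Hence \emph{$\Upsilon$ has no zero in a fixed
neighbourhood of $x^*$}.

On the orbit of $x^*$ we have $q(t)=\Oscr(\eps^3)$, so the variational
equation is $\delta\ddot q=-(2\eps^2+\Oscr(\eps^4))\,\delta q$. For bounded
initial variations it gives
$$
\delta q(t)=\delta q(0)+t\,\delta p(0)+\Oscr(\eps^2)\ ,\qquad
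\delta G=-2\eps\,\delta q(0)-\eps\,\delta p(0)+\Oscr(\eps^3)\ .
$$
Therefore
$$
M=\begin{pmatrix}1&0&0\\0&1&0\\0&-\eps&-2\eps\end{pmatrix}+\Oscr(\eps^2)\ ,
\qquad
\widetilde M=\begin{pmatrix}0&1&0\\0&0&1\\-2\eps&0&-\eps\end{pmatrix}
+\Oscr(\eps^2)\ .
$$
Two eigenvalues of $M$ tend to $1$, and the third is $-2\eps(1+o(1))$. Thus
\eqref{frm:spec} holds with $\alpha=1$, and Theorem~\ref{teo:main} does not
extend to $2\alpha=r$.

The characteristic polynomial of $\widetilde M$ is
$\lambda^3+\eps\lambda^2+2\eps$, up to $\Oscr(\eps^2)$ in the coefficients.
Rescaling $\lambda$ by $\eps^{1/3}$ shows that all three roots have modulus
$(2\eps)^{1/3}(1+o(1))$. So $\widetilde M$ satisfies \eqref{frm:spec} with
$\alpha=1/3$ and $2\alpha<r$, although there is no periodic orbit of period
$T$ near $x^*$.

\subsection{What holds for the other order of the unknowns}

Hypothesis \eqref{frm:spec} served only to show that $M$ is invertible with
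$\norm{M^{-1}}=\Oscr(\eps^{-\alpha})$. This property is unaffected by
permuting the columns. Hence Theorem~\ref{teo:main} remains true if
\eqref{frm:spec} is replaced by
$\norm{\widetilde M^{-1}}\leq C_2\eps^{-\alpha}$ for a fixed $C_2$, which
is the condition actually used in the proof of \cite{PSD}.

If one only knows that the eigenvalues of $\widetilde M$ have modulus at
least $\eps^\beta$, with $\beta\geq0$, then
$|\det\widetilde M|\geq\eps^{(2n-1)\beta}$. By Cramer's rule the
conclusions of the theorem then hold with $\alpha=(2n-1)\beta$, provided
$2(2n-1)\beta<r$. In the example $n=2$, $\beta=1/3$ and
$2(2n-1)\beta=r$, so this inequality must be strict as well.


\section{Conclusions}

The continuation theorem of \cite{PSD}, with the Jacobian \eqref{frm:M},
follows from one application of Taylor's formula at each order, the
invariance of the symplectic form, a trace identity and the contraction
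principle. Analyticity is used only to build the normal form.

Our argument does not track how the threshold $\eps_r^*$ depends on $r$.
The statements do not require this, but the estimates of \cite{PSD} remain
useful when explicit values are wanted. The criterion for one parameter
families in \cite[Theorem~4.1]{PSD} is derived there from the eigenvalues
of $\widetilde M$, so it is not a consequence of Theorem~\ref{teo:main}. We
have not considered the lower dimensional tori of \cite{SanDPP20}.


\end{document}
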